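# Anisotropic nonlinear diffusion with measure data: uniqueness of the fundamental solution in the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u_t=\sum_i(u^{m_i})_{x_ix_i}$ in $\mathbb R^N$ with arbitrary positive exponents of mean $\overline m$. We prove that it has a fundamental solution if and only if $\max\{1,m_1,\dots,m_N\}<\overline m+2/N$. In this range every finite nonnegative measure is the initial trace of exactly one nonnegative continuous solution. No self-similarity, symmetry or growth condition is assumed, and fast, linear and slow directions may coexist. In the fast diffusion range the same holds for every nonnegative Radon measure. We also obtain an intrinsic Harnack inequality and uniform asymptotic convergence for all finite-mass data.

## 1. Introduction

The subject of this paper is the *anisotropic porous medium equation*
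$$u_t=\sum_{i=1}^N(u^{m_i})_{x_ix_i}\qquad\text{in } Q_T:=\mathbb R^N\times(0,T), \tag{1.1}$$
where $N\ge2$, $m_i>0$ and $0<T\le\infty$. It models filtration in media whose conductivity depends on the direction. The direction $x_i$ is called fast, linear or slow according as $m_i<1$, $m_i=1$ or $m_i>1$.

By a *solution* we mean a nonnegative continuous function that satisfies (1.1) in distributions. It has *finite mass* if $\sup_t\|u(t)\|_1<\infty$. It has *trace* $\mu$, a nonnegative Radon measure, if $\int u(t)\varphi\,dx\to\int\varphi\,d\mu$ as $t\to0$ for all $\varphi\in C_c(\mathbb R^N)$. The distributional form of the Cauchy problem is
$$\iint_{Q_T}\Big(u\varphi_t+\sum_iu^{m_i}\varphi_{x_ix_i}\Big)dx\,dt+\int\varphi(x,0)\,d\mu=0\qquad\forall\varphi\in C_c^\infty(\mathbb R^N\times[0,T)). \tag{1.2}$$
Fundamental solutions correspond to $\mu=M\delta$. Our only assumption on the exponents is
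$$p:=\max\{1,m_1,\dots,m_N\}<\overline m+\frac2N,\qquad\text{where }\ \overline m=\frac1N\sum_im_i. \tag{H}$$
When all $m_i\le1$, it reduces to the usual condition $\overline m>m_c:=1-2/N$.

For the isotropic equation $u_t=\Delta u^m$ the theory of measure data is classical. Pierre [P] proved uniqueness for finite measures, and Brezis and Friedman [BF] excluded Dirac masses for $m\le m_c$. General traces were treated in [AC, BCP, DK, HP]. Pierre's proof rests on the fact that the Newtonian potential of $u$ is monotone in time. That argument is lost when the exponents differ.

For (1.1), Song and Jian constructed a fundamental solution in [SJ]. In [JS] they solved the Cauchy problem for integrable data, under (H) and $\min m_i\le1$. Feo, Vázquez and Volzone [FVV1] proved that, when all $m_i<1$ and $\overline m>m_c$, each mass has a unique *self-similar* fundamental solution, which attracts the integrable solutions. They extended this to slow diffusion in [FVV2], and recently to mixed exponents in [FVV3], where $\min m_i\ge m_c$ is imposed to secure continuity. Vázquez [V] described the tails in the fast range.

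Uniqueness without self-similarity is pointed out as unknown in the remarks after Theorem 1.1 of [FVV1]. To our knowledge it has remained open. We settle it here, together with the corresponding question for all finite measures, and we show that (H) cannot be relaxed.

### 1.1. Self-similar solutions and main results

Put
$$\alpha=\frac{N}{N(\overline m-1)+2},\qquad a_i=\frac{1-\alpha(m_i-1)}2,\qquad\text{so that}\quad\sum_ia_i=\alpha .$$
Condition (H) says exactly that $\alpha$ and all the $a_i$ are positive. Mass-preserving self-similar solutions have the form
$$U(x,t)=t^{-\alpha}F(t^{-a_1}x_1,\dots,t^{-a_N}x_N). \tag{1.3}$$
As in [FVV1], a function is called SSNI if it is even in each $x_i$ and nonincreasing in each $|x_i|$.

**Theorem 1.1.** *Let $m_1,\dots,m_N>0$ and $M>0$.*

*(a) Under (H), there is exactly one solution $U_M$ in $Q_T$ with trace $M\delta$. It exists for all times, satisfies (1.2) and has the form (1.3). Its profile is SSNI, Hölder continuous, smooth where positive, and of mass $M$.*

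*(b) If (H) fails and $\mu$ has an atom, then no nonnegative $u\in L^p_{loc}(\mathbb R^N\times[0,T))$ satisfies (1.2).*

The integrability in (b) is what (1.2) needs in order to make sense. Part (a) is a special case of our main result. Recall that $\mu_n\to\mu$ *narrowly* if $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$ for all bounded continuous $\varphi$.

**Theorem 1.2.** *Assume (H). Every finite measure $\mu\ge0$ is the trace of a solution $S\mu$ in $Q_\infty$, and every solution in $Q_T$ with trace $\mu$ coincides with $S\mu$. This solution satisfies (1.2). With $M=\mu(\mathbb R^N)$, for all $t>0$ and all finite $\mu'\ge0$,*
$$\int S\mu(t)=M,\qquad\|S\mu(t)\|_\infty\le CM^{2\alpha/N}t^{-\alpha},\qquad\int\big(S\mu(t)-S\mu'(t)\big)_+\le(\mu-\mu')_+(\mathbb R^N).$$
*If $\mu_n\to\mu$ narrowly, then $S\mu_n(t)\to S\mu(t)$ in $L^1\cap L^\infty$ for every $t>0$.*

**Theorem 1.3.** *Assume (H). Every solution in $Q_T$ has a trace. If all $m_i\le1$, or all $m_i\ge1$, the trace determines the solution even when it is an infinite measure. If all $m_i<1$, every nonnegative Radon measure is the trace of a solution in $Q_\infty$.*

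**Remarks.** 1) In the range of [FVV1], taking the trace is thus a bijection between solutions and nonnegative Radon measures.

2) No lower bound on the individual exponents is needed. For instance, $N=3$ and $(m_1,m_2,m_3)=(0.2,\,1,\,1.1)$ are allowed, although $m_1<m_c$.

3) Corollary 3.4 gives infinite propagation along all fast and linear directions in every dimension. For mixed exponents this is proved in [FVV3] for $N=2,3$.

### 1.2. Outline of later sections

Section 2 contains the basic theory, and Section 3 the Harnack inequality.

Section 4 proves uniqueness for finite-mass solutions. Suppose that two different solutions have the same trace. We show that, at every small time, their difference changes sign within a bounded distance, measured in a metric that involves both position and height. On the other hand, the total loss of $L^1$ distance is finite. A blow-up at well-chosen points then produces two solutions that cross without any such loss, against the strong maximum principle.

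Section 5 removes the finite-mass assumption, and Section 6 proves Theorem 1.1. Section 7 contains the following consequence.

**Theorem 1.4.** *Assume (H), and let $\mu\ge0$ have finite mass $M>0$. Then*
$$\lim_{t\to\infty}\Big(\|S\mu(t)-U_M(t)\|_1+t^\alpha\|S\mu(t)-U_M(t)\|_\infty\Big)=0 .$$

Uniform convergence was obtained in [FVV1] for bounded, compactly supported data, and in [V] under a tail condition. We close with comments and open problems.

## 2. Preliminaries. Basic theory

We assume (H) everywhere except in Subsection 6.2. Constants $c,C$ are *universal*, that is, they depend only on $N$ and the $m_i$, unless stated otherwise. We write $\partial_i=\partial/\partial x_i$.

### 2.1. Scaling

For a height $\lambda>0$ and a time $\tau>0$, put
$$r_i(\lambda,\tau)=(\tau\lambda^{m_i-1})^{1/2},\qquad R(\lambda,\tau)=\prod_i[-r_i,r_i],\qquad\mathcal M(\lambda,\tau)=\lambda\prod_ir_i=(\lambda\tau^\alpha)^\beta,$$
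where $\beta=N/(2\alpha)=1+\sum_i(m_i-1)/2$. The transformation
$$\tilde u(x,t)=\lambda^{-1}u\big(x_0+(r_1x_1,\dots,r_Nx_N),\,t_0+\tau t\big) \tag{2.1}$$
preserves (1.1) and divides masses by $\mathcal M(\lambda,\tau)$. For $\lambda=\tau^{-\alpha}$ it preserves mass, and then $r_i=\tau^{a_i}$.

### 2.2. Smoothness and Kato's inequality

**Lemma 2.1.** *A positive solution in an open set is smooth.*

*Proof.* Take a closed circular cylinder inside the set. By the classical theory [LSU], there is a positive solution $v$, continuous on the cylinder and smooth inside, that equals $u$ on the parabolic boundary. The difference $w=u-v$ satisfies $w_t=\sum\partial_i^2(A_iw)$ with continuous positive coefficients $A_i$.

Given a test function $f$, solve $\psi_t+\sum A_i\partial_i^2\psi=f$ with zero lateral and final data, in $W^{2,1}_q$ with $q>N+2$ [LSU, Ch. IV]. Then $\nabla\psi$ is bounded. Test the equation for $w$ with $\psi$, cut off in a lateral strip of width $\varepsilon$. The error is at most a constant times the supremum of $|w|$ on the strip, which tends to zero. Hence $\iint wf=0$, and $u=v$. ∎

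We use three standard facts about $z_t=\sum\partial_i(b_i\partial_iz)$ in a cylinder, with measurable $b_i$ lying between two positive constants [LSU, M, T].

- A nonnegative subsolution is bounded at the centre of the top by $C\|z\|_{L^2}$.
- The integral of a nonnegative supersolution over an interior subcylinder is at most $C$ times its infimum over a later one (weak Harnack inequality).
- Bounded solutions satisfy interior Hölder estimates.

By Lemma 2.1, if $k>0$ and $u\le Ck$, then $(u-k)_+$ is a subsolution of such an equation, with $b_i=m_i\max\{u,k\}^{m_i-1}$.

The next lemma appears in [JS] for limits of regular solutions.

**Lemma 2.2.** *If $u,v$ are solutions, then $\max\{u,v\}$ is a distributional subsolution. Equivalently,*
$$\partial_t(u-v)_+\le\sum_i\partial_i^2(u^{m_i}-v^{m_i})_+ . \tag{2.2}$$
*Inequality (2.2) also holds if $v$ is a smooth positive supersolution.*

*Proof.* Let $W_\varepsilon=\max\{u,v,\varepsilon\}$. Near any point, $W_\varepsilon$ is a maximum of smooth positive solutions, because a function that is below $\varepsilon$ there can be dropped. So $W_\varepsilon^{m_i}$ is locally semiconvex, and the singular part of $\partial_i^2W_\varepsilon^{m_i}$ is nonnegative.

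Almost everywhere on the set where a given solution attains the maximum, $\partial_tW_\varepsilon$ and the densities of $\partial_i^2W_\varepsilon^{m_i}$ agree with the corresponding derivatives of that solution. Hence $W_\varepsilon$ is a subsolution, and we let $\varepsilon\to0$. For a smooth positive supersolution $v$, the same argument applies near points where $u\ge v$. Near all other points both sides of (2.2) vanish. ∎

### 2.3. A flux estimate

Fix $\phi\in C_c^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Put $\chi_L(x)=\prod_i\phi(L^{-a_i}x_i)$, so that $|\partial_i^2\chi_L|\le CL^{-2a_i}$.

**Lemma 2.3.** *If $\|u(t)\|_1\le M$ and $0\le u\le At^{-\alpha}$ in $Q_T$, then*
$$L^{-2a_i}\int_0^t\!\!\int_{\operatorname{supp}\chi_L}u^{m_i}\le C(M,A)\,(t/L)^{\min\{1,2a_i\}}.$$

*Proof.* For $m_i\le1$, use Hölder's inequality, $|\operatorname{supp}\chi_L|\le CL^\alpha$ and $\alpha(1-m_i)-2a_i=-1$. For $m_i>1$, use $\int u(s)^{m_i}\le MA^{m_i-1}s^{2a_i-1}$. ∎

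## 3. Upper bounds, positivity and the Harnack inequality

We combine a selection of points of Krylov–Safonov type with comparison from below. This scheme was used by Ciani, Mosconi and Vespri [CMV] for the slow anisotropic $p$-Laplacian.

### 3.1. From height to mass

**Lemma 3.1.** *There is a universal $c_0>0$ with the following property. Let $u$ be a solution in $Q_T$, let $0<\tau<t_0<T$, and let $u(x_0,t_0)\ge\lambda>0$. Then, for some $t'\in[t_0-\tau,t_0]$,*
$$\int_{x_0+R(\lambda,\tau)}u(x,t')\,dx\ge c_0\,\mathcal M(\lambda,\tau). \tag{3.1}$$

*Proof.* By (2.1) we may take $\lambda=\tau=1$ and $(x_0,t_0)=(0,0)$. On $[-1,1]^N\times[-1,0]$ put
$$d(x,t)=\min\big\{1+t,\ \min_i(1-|x_i|)^{1/a_i}\big\}.$$
Let $d^\alpha u$ attain its maximum at $(x_1,t_1)$, where $d=d_1$ and $u=\lambda_1$. Then $d_1^\alpha\lambda_1\ge1$.

Fix $\kappa\le1/2$ with $0<\kappa^{a_i}\le1-2^{-a_i}$ for all $i$, and put $\tau_1=\kappa\lambda_1^{-1/\alpha}\le\kappa d_1$. On the cylinder
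$$|x_i-x_{1,i}|\le\tau_1^{a_i},\qquad t_1-\tau_1\le t\le t_1,$$
we have $d\ge d_1/2$, and hence $u\le2^\alpha\lambda_1$.

The mass-preserving scaling takes this cylinder to the unit one. It gives a solution with $\tilde u(0,0)=\kappa^\alpha$ and $\tilde u\le(2\kappa)^\alpha$. The subsolution estimate for $(\tilde u-\kappa^\alpha/2)_+$ yields $\iint\tilde u^2\ge c$, and therefore $\iint\tilde u\ge c$. So some time slice has mass at least $c_0$. ∎

In particular, if $\|u(t)\|_1\le M$ for all $t$, then
$$u(x,t)\le CM^{2\alpha/N}t^{-\alpha}. \tag{3.2}$$
Lemma 2.3 now shows that each $u^{m_i}$ is locally integrable up to $t=0$. Hence every finite-mass solution has a trace $\mu$ and satisfies (1.2). Moreover,
$$\Big|\int u(t)\chi_L\,dx-\int\chi_L\,d\mu\Big|\le C(M)\sum_i(t/L)^{\min\{1,2a_i\}}. \tag{3.3}$$
Letting $L\to\infty$ gives conservation of mass.

### 3.2. Construction of solutions by approximation

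Let $0\le v_0\in C_c^\infty(\mathbb R^N)$ have mass $M$, and let $v_\varepsilon$ be the bounded classical solution with data $v_0+\varepsilon$. By the uniformly parabolic theory, $v_\varepsilon\ge\varepsilon$ and $\int(v_\varepsilon(t)-\varepsilon)=M$, and $v_\varepsilon$ decreases as $\varepsilon\downarrow0$. We call its limit $v$ the *constructed solution*. Its continuity will be proved below and is not used before that.

We have $\|v(t)\|_1\le M$. Lemma 3.1, applied to $v_\varepsilon$, shows in the limit that $v$ satisfies (3.2). The time-integrated forms of (1.1) and (2.2) pass to the limit by dominated convergence. Thus $v$ satisfies (1.2) and (3.3).

Now test (2.2) with $\chi_L$ and apply Lemma 2.3 to $v$. This gives
$$\int(v(t)-u(t))_+\le\int(v_0-u(0))_+ \tag{3.4}$$
whenever $u$ is another constructed solution, or any solution continuous up to $t=0$.

We also need Aleksandrov's reflection principle, as in [FVV1]. Suppose that $v_0$ is supported in $[-h,h]^N$ and that $x,x'$ differ only in the $i$-th coordinate. Then
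$$v(x,t)\ge v(x',t)\qquad\text{if } |x_i|\le|x_i'|-2h. \tag{3.5}$$
Indeed, the support of $v_0$ lies on the same side as $x$ of the hyperplane bisecting $x$ and $x'$. In that half-space the maximum principle compares $v_\varepsilon$ with its reflection.

### 3.3. From mass to height

The next proof adapts the positivity lemma of [FVV1, Section 5], with (3.3) in place of a barrier.

**Lemma 3.2.** *There are universal $K\ge1$ and $c\in(0,1)$ with the following property. Let $u$ be a solution in $Q_T$ satisfying (3.1) at some $t'>0$. Let $s\ge K\tau$ and $t'+s<T$, and put $\lambda_s=\lambda(\tau/s)^\alpha$. Then*
$$u(\cdot,t'+s)\ge c\lambda_s\qquad\text{on } x_0+cR(\lambda_s,s).$$

*Proof.* Normalize $\lambda=\tau=1$ and $(x_0,t')=(0,0)$. Then $R(\lambda_s,s)$ has half-sides $s^{a_i}$. Choose a smooth $v_0$, supported in $[-1,1]^N$, with $0\le v_0\le u(0)$ and mass $c_0/2$. By (3.4), $u(s)\ge v(s)$ almost everywhere.

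Let $s\ge1$. By (3.3), $\int v(s)\chi_{As}\ge c_0/4$ for a large universal $A$. Consider the points of $\operatorname{supp}\chi_{As}$ at which $|x_i|\le\eta s^{a_i}$ for some $i$. They form a set of volume at most $C\eta s^\alpha$. By (3.2), this set carries mass at most $c_0/8$ if $\eta$ is small.

The rest of the support has volume at most $Cs^\alpha$. It therefore contains a point $x'$ with $v(x',s)\ge cs^{-\alpha}$ and $|x_i'|>\eta s^{a_i}$ for every $i$. Apply (3.5) to each coordinate in turn. We get $v(x,s)\ge cs^{-\alpha}$ whenever $|x_i|\le\eta s^{a_i}-2$ for all $i$. It remains to choose $K$ with $\eta K^{a_i}\ge4$ for all $i$. ∎

**Theorem 3.3 (Harnack inequality).** *Let $u$ be a solution in $Q_T$ with $u(x_0,t_0)\ge\lambda>0$. Let $0<\tau<t_0$, $s\ge K\tau$ and $t_0+s<T$. Then, with $\lambda_s=\lambda(\tau/s)^\alpha$,*
$$u(\cdot,t_0+s)\ge c\lambda_s\qquad\text{on } x_0+cR(\lambda_s,s).$$
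*The half-sides of this box are $c\,(s/\tau)^{a_i}r_i(\lambda,\tau)$.*

*Proof.* Combine Lemmas 3.1 and 3.2. The time elapsed from $t'$ to $t_0+s$ lies between $s$ and $2s$. ∎

The statement clearly holds also for the maximum of two solutions.

Let $0<\sigma<t_0$ and $t_0+\sigma<T$, and apply the theorem $n$ times with $s=\sigma/n=K\tau$. When $m_i\le1$, the length $r_i$ does not decrease as the height decreases. Hence $u(x_0,t_0)\ge\lambda$ implies
$$u(x,t_0+\sigma)\ge c^n\lambda\quad\text{if}\quad\begin{cases}|x_i-x_{0,i}|\le c\sqrt n\;r_i(\lambda,\sigma)&\text{for } m_i\le1,\\ x_i=x_{0,i}&\text{for } m_i>1.\end{cases} \tag{3.6}$$

**Corollary 3.4.** *If $u(x_0,t_0)>0$, then $u(x,t)>0$ for all $t\in[t_0,T)$ and all $x$ with the same slow coordinates as $x_0$.*

*Proof.* By continuity we may start slightly before $t_0$. Now use (3.6), repeatedly if necessary, with $n$ large. ∎

### 3.4. Regularity and compactness

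**Corollary 3.5.** *Solutions in $Q_T$ are locally Hölder continuous. The estimate on a compact set depends only on a neighbourhood of that set and an upper bound for $u$ in it.*

*Proof.* After scaling, let $u\le1$ in $[-1,1]^N\times(-1,0]$. For a small universal $\kappa$, put
$$Z'=[-\kappa,\kappa]^N\times[-\tfrac34,-\tfrac12],\qquad Z''=[-\kappa,\kappa]^N\times[-\tfrac14,0].$$

If $u\ge1/2$ somewhere in $Z'$, Theorem 3.3 with $\tau=1/(8K)$ gives $u\ge c$ in $Z''$. The equation is then uniformly parabolic in $Z''$, and the linear Hölder estimate applies.

Otherwise, the weak Harnack inequality for $1-\max\{u,1/2\}$ gives $u\le1-c$ in $Z''$. In this case apply (2.1) with $\lambda=1-c$ and a small universal $\tau$, and repeat the argument.

At each repetition the upper bound and the sides of the cylinder shrink by fixed factors. This gives a uniform Hölder modulus at the origin, whether or not the first alternative ever occurs. ∎

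Applied to $v_\varepsilon$, this shows that constructed solutions are continuous for $t>0$.

**Lemma 3.6.** *Let $u_n$ be finite-mass solutions in $Q_\infty$ whose traces converge narrowly to $\mu$. Then a subsequence converges to a finite-mass solution with trace $\mu$. The convergence holds in $L^1\cap L^\infty$ at each $t>0$.*

*Proof.* By (3.2) and Corollary 3.5, a subsequence converges locally uniformly. Lemma 2.3 controls the integrals near $t=0$, so (1.2) passes to the limit. The limit has mass $\mu(\mathbb R^N)$ at each time, and Scheffé's lemma gives convergence in $L^1$. Since the Hölder estimate is uniform in $x\in\mathbb R^N$, convergence in $L^\infty$ follows. ∎

## 4. Uniqueness of finite-mass solutions

Let $u_1,u_2$ be finite-mass solutions in $Q_T$ with the same trace, of mass $M$. Write
$$w=u_1-u_2,\qquad W=\max\{u_1,u_2\},$$
so that $|w|\le W$ and $\int W(t)\le2M$.

### 4.1. A transport estimate in position and height

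On the space $X$ of pairs $(x,\xi)\in\mathbb R^N\times(0,\infty)$, let $d_\tau$ be the distance given by the Riemannian metric
$$\sum_i\frac{dx_i^2}{r_i(\xi,\tau)^2}+\frac{d\xi^2}{\xi^2}.$$
The scaling (2.1), acting on position and height, is an isometry from $d_\tau$ to $d_1$. Along a path of length $L$ the height changes by a factor of at most $e^L$. Consequently, bounded sets are relatively compact in $X$.

**Proposition 4.1.** *There is a universal $C_*$ with the following property. If $0<\tau<T/C_*$, and $g:X\to\mathbb R$ is compactly supported and $1$-Lipschitz for $d_\tau$, then*
$$\Big|\int w(x,\tau)\,g\big(x,W(x,\tau)\big)\,dx\Big|\le C_*M.$$
*The integrand is taken to be zero where $W=0$.*

*Proof.* By the mass-preserving scaling we may take $\tau=1$. We drop it from the notation $r_i$, $R$.

• *Step 1. Two integrable majorants.* Let $\Lambda=W(\cdot,K+1)$. Theorem 3.3, used from time $t$ with time parameter $t/2$, gives
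$$W(x,t)\le Ct^{-\alpha}\Lambda(x),\qquad0<t\le1. \tag{4.1}$$
Use the theorem again from time $K+1$, with time parameter $1$ and a large universal $s$. Then $\Lambda^*=CW(\cdot,K+1+s)$ satisfies
$$\int\Lambda^*\le CM,\qquad\Lambda(y)\ge\xi\ \Longrightarrow\ \Lambda^*\ge\xi\ \text{ on } y+3R(\xi). \tag{4.2}$$

• *Step 2. A test function.* By (H) we can fix $\gamma\in(0,1)$ such that $\gamma<m_i$ for all $i$ and
$$\delta_i:=\gamma+(m_i-1)_+<1/\alpha .$$
Note that $m_i-\delta_i\in(0,1)$. Fix an integer $q>6p/\gamma$. Let $\eta$ be a power of $2$, so small that $g(\cdot,\xi)=0$ for $\xi\le\eta$.

Consider the points $b=(y,\xi_b)\in X$ such that $\xi_b\ge\eta$ is a power of $2$, $y_i\in r_i(\xi_b)\mathbb Z$ for all $i$, and $\max_{y+R(\xi_b)}\Lambda\ge\xi_b$. For each of them put
$$\phi_b(x)=\prod_i\phi\Big(\frac{x_i-y_i}{r_i(\xi_b)}\Big).$$
Add one further index $b$, with $\xi_b=\eta$, $\phi_b\equiv1$ and $g(b)=0$. Define
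$$\omega_b=\xi_b^p\phi_b^q,\qquad\Omega=\sum_b\omega_b,\qquad\ell=\Omega^{1/p},\qquad\psi=\frac1\Omega\sum_bg(b)\,\omega_b .$$

Only finitely many heights occur, since $\Lambda$ is bounded. Each point lies in a bounded number of supports of any given height. Thus $\psi$ is smooth. Both $\psi$ and $g(x,W(x,1))$ vanish outside a compact set $E$ that does not depend on $\eta$.

With $\Lambda^\sharp=C(\Lambda^*+\eta)$ we have
$$\Lambda\le2\ell,\qquad\ell\le\Lambda^\sharp,\qquad\xi_b\le\Lambda^\sharp\ \text{ on }\operatorname{supp}\phi_b . \tag{4.3}$$
For the first inequality, if $\Lambda(x)\ge\eta$, use a box containing $x$ with height in $(\Lambda(x)/2,\Lambda(x)]$; otherwise use $\ell\ge\eta$. The third follows from (4.2). The second follows from the third by summing a geometric series.

• *Step 3. Derivatives of $\psi$.* Fix $x$, and evaluate all quantities at $x$. Put
$$\rho=\Lambda^\sharp/\ell\ge1,\qquad g_0=g(x,\ell),\qquad h_b=1+|\log(\xi_b/\ell)|.$$
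If $x\in\operatorname{supp}\phi_b$, the Lipschitz condition gives $|g(b)-g_0|\le Ch_b$. For fixed $i$ and $j=0,1,2$, let
$$J_j=\ell^{-p}\sum_bh_b\,|\partial_i^j\omega_b| .$$
We estimate this sum using $|\partial_i^j\omega_b|\le C\,r_i(\xi_b)^{-j}\xi_b^p\phi_b^{q-j}$.

A term with $\xi_b\le\ell$ is at most $Ch_b(\xi_b/\ell)^{p-j(m_i-1)/2}\,r_i(\ell)^{-j}$. The exponent of $\xi_b/\ell$ is at least $1$, so these terms sum to at most $Cr_i(\ell)^{-j}$.

There are at most $C(1+\log\rho)$ nonzero terms with $\xi_b>\ell$, and for them $\xi_b\le\rho\ell$. Since $\xi_b^p\phi_b^q\le\ell^p$, they satisfy
$$\ell^{-p}\xi_b^p\phi_b^{q-j}\le\rho^{2p/q},\qquad r_i(\xi_b)^{-2}\le\ell^{1-m_i}\rho^{(1-m_i)_+},\qquad h_b\le1+\log\rho .$$
As $2p/q<\gamma/3$, we conclude that
$$J_j\le C\rho^{\gamma/3}\big(\ell^{1-m_i}\rho^{(1-m_i)_+}\big)^{j/2}.$$

Now differentiate $\psi-g_0=\Omega^{-1}\sum_b(g(b)-g_0)\omega_b$, keeping the number $g_0$ fixed. We obtain $|\psi-g_0|\le CJ_0\le C\rho$, and
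$$|\partial_i^2\psi|\le C\big(J_2+J_1^2+J_0J_2+J_0J_1^2\big)\le C\,\ell^{-\delta_i}(\Lambda^\sharp)^{1-m_i+\delta_i}. \tag{4.4}$$

• *Step 4. Conclusion.* By (4.1), (4.3), (4.4) and Young's inequality, for $0<t\le1$,
$$W^{m_i}|\partial_i^2\psi|\le Ct^{-\alpha\delta_i}\,W^{m_i-\delta_i}(\Lambda^\sharp)^{1-m_i+\delta_i}\le Ct^{-\alpha\delta_i}(W+\Lambda^\sharp).$$
The two traces are equal and $\alpha\delta_i<1$. Therefore
$$\Big|\int w(1)\,\psi\Big|\le\sum_i\int_0^1\!\!\int_EW^{m_i}|\partial_i^2\psi|\le C(M+\eta|E|).$$
Finally, at $t=1$ we have $W\le C\ell$, so that
$$|w|\,\big|\psi-g(x,W)\big|\le W\big(C\rho+|\log(W/\ell)|\big)\le C\Lambda^\sharp .$$
Integrate this over $E$ and let $\eta\to0$. ∎

### 4.2. Strong maximum principle

The following lemma extends the last step of the mass difference analysis of [FVV1, Section 6.1].

**Lemma 4.2.** *Let $v_1,v_2$ be solutions in $Q_\infty$, and suppose that $V=\max\{v_1,v_2\}$ solves (1.1) in $\{V>0\}$. Then $v_1-v_2$ does not take both signs.*

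*Proof.* Suppose $v_1>v_2$ at $(x_1,t_1)$. We claim that the inequality persists along any path in $\{V>0\}$ that starts there and has strictly increasing time. If not, consider the first point of the path at which $V=v_2$. Both functions are positive and smooth near that point. The strong maximum principle for $V-v_2\ge0$ then gives $V=v_2$ at nearby earlier points, a contradiction.

By Corollary 3.4, $V(x_1,t)>0$ for all $t\ge t_1$. By Theorem 3.3, $V(\cdot,t)>0$ on the segment from $x_1$ to $0$ for all large $t$. So such a path reaches $(0,t)$, and $v_1(0,t)>v_2(0,t)$ for all large $t$. A point where $v_2>v_1$ would give the opposite inequality. ∎

### 4.3. Mass difference analysis at the initial time

**Proposition 4.3.** *Two finite-mass solutions with the same trace coincide.*

*Proof.* Since the masses are equal, $D(t):=\int w_+(t)=\int w_-(t)$, and $\int W(t)=M+D(t)$. By Lemma 2.2,
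$$\nu:=\sum_i\partial_i^2W^{m_i}-W_t$$
is a nonnegative measure. Testing with $\chi_L$ and using Lemma 2.3, we find
$$\nu\big(\mathbb R^N\times(s,t)\big)\le D(s)-D(t).$$
Hence $D$ is nonincreasing and has a finite limit $D_0$ at $t=0$. Also, $\nu(\mathbb R^N\times(0,t))\to0$ as $t\to0$. We assume $D_0>0$ and derive a contradiction.

• *Step 1. Good points.* For $j\ge1$ and a point with $\lambda=W(x,\tau)>0$, put
$$Z_j(x,\tau)=\Big\{(y,t):\ y\in x+jR(\lambda,\tau),\ \ \frac\tau j\le t\le j\tau,\ \ \frac\lambda j\le W(y,t)\le j\lambda\Big\},$$
$$e_j(x,\tau)=\nu\big(Z_j(x,\tau)\big)\big/\mathcal M(\lambda,\tau).$$
Fix $(y,t)$ with $\xi=W(y,t)>0$. The points $x$ for which $(y,t)\in Z_j(x,\tau)$ lie in $y+C_jR(\xi,\tau)$. At those points, $\lambda/\mathcal M(\lambda,\tau)\le C_j/|R(\xi,\tau)|$. Fubini's theorem therefore gives
$$\int W(x,\tau)\,e_j(x,\tau)\,dx\le C_j\,\nu\big(\mathbb R^N\times(0,j\tau]\big).$$
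Choose $\tau_j$ so small that the left side is at most $j^{-2}$, that $D(\tau_j)\ge\frac34D_0$, and that $(2^j+C_*)\tau_j<T$.

Let $\mathcal G_j$ be the set of points $x$ satisfying
$$|w(x,\tau_j)|>\theta\,W(x,\tau_j),\qquad e_j(x,\tau_j)\le\frac1j,\qquad W(x,2^k\tau_j)\le Ak^2\,W(x,\tau_j)\quad(1\le k\le j).$$
Since $|w|\le W$ and $\int W(t)\le2M$,
$$\int_{\mathbb R^N\setminus\mathcal G_j}|w(\tau_j)|\le2M\theta+\frac1j+\frac{2M}A\sum_{k\ge1}k^{-2}.$$
Fix $\theta>0$ small and $A$ large, so that this is at most $D_0/4$ for all large $j$.

• *Step 2. Nearby good points of opposite sign.* Let $L=8C_*M/D_0$, and write $\hat x=(x,W(x,\tau_j))\in X$. We claim that there are $x_j,y_j\in\mathcal G_j$ with
$$w(x_j,\tau_j)>0>w(y_j,\tau_j),\qquad d_{\tau_j}(\hat x_j,\hat y_j)<L .$$
Choose a compact set $P\subset\mathcal G_j\cap\{w(\tau_j)>0\}$ that carries all but $D_0/4$ of the integral of $w(\tau_j)$ over the latter set. Put $g=(L-d_{\tau_j}(\cdot,\hat P))_+$, where $\hat P=\{\hat x:x\in P\}$.

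If the claim failed, $g(\hat y)$ would vanish at every good point $y$ with $w(y,\tau_j)<0$. Then
$$\int w(x,\tau_j)\,g(\hat x)\,dx\ge L\Big(D(\tau_j)-\frac{D_0}4-\int_{\mathbb R^N\setminus\mathcal G_j}|w(\tau_j)|\Big)\ge\frac{LD_0}4=2C_*M.$$
This contradicts Proposition 4.1.

• *Step 3. Blow-up.* Apply (2.1) to both solutions, with centre $(x_j,0)$, $\lambda=W(x_j,\tau_j)$ and $\tau=\tau_j$. Denote the rescaled objects by a superscript $j$. They are defined beyond time $2^j$. For a bounded sequence $\tilde y_j$ they satisfy
$$w^j(0,1)\ge\theta,\qquad w^j(\tilde y_j,1)\le-\theta e^{-L},\qquad W^j(0,2^k)\le Ak^2\quad(1\le k\le j). \tag{4.5}$$

The last inequality gives local bounds. Put $\lambda_k=2Ak^2/c$, with $c$ as in Theorem 3.3. We claim that
$$W^j(x,t)\le\lambda_k\,(2^{k+1}/t)^\alpha\qquad\text{for } x\in cR(\lambda_k,2^{k-1}),\quad0<t\le\frac{2^k}{K+1}.$$
Otherwise that theorem, with $\tau=t/2$ and $s=2^k-t$, would give $W^j(0,2^k)\ge2Ak^2$. These regions exhaust $Q_\infty$ as $k\to\infty$, because $\lambda_k$ grows only polynomially.

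By Corollary 3.5, a subsequence of $(u_1^j,u_2^j)$ converges locally uniformly to a pair of solutions $(v_1,v_2)$ in $Q_\infty$. By (4.5), $v_1-v_2$ takes both signs.

Let $V=\max\{v_1,v_2\}$. For large $j$, any compact subset of $\{V>0\}$ lies in the rescaled set $Z_j(x_j,\tau_j)$. The $\nu^j$-measure of that set is $e_j(x_j,\tau_j)\le1/j$. Hence $V$ solves (1.1) in $\{V>0\}$, which contradicts Lemma 4.2.

Thus $D_0=0$, and so $u_1=u_2$. ∎

### 4.4. The solution map

Let $\mu\ge0$ be finite. Take the constructed solutions with data $\chi_n\cdot(\rho_n*\mu)$, where $\rho_n$ are standard mollifiers. By Lemma 3.6 they yield a finite-mass solution $S\mu$ with trace $\mu$. By Proposition 4.3 it is the only such solution.

Lemma 3.6 then gives continuity under narrow convergence, and (3.4) gives the contraction estimate in the limit. Together with (3.2) and (3.3), this proves Theorem 1.2 within the class of finite-mass solutions.

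## 5. Solutions without growth restrictions

Let $u$ be any solution in $Q_T$. It suffices to treat finite $T$, and by (2.1) we may take $T=(K+1)^2+2$.

Write $x=(x^-,x^0,x^+)$ for the fast, linear and slow coordinates, omitting empty groups. Let $\Sigma_\varrho$ be the slab in which $|x_i|\le\varrho$ for every fast coordinate.

### 5.1. Growth in slabs

**Lemma 5.1.** *There is a universal $C_1$ and, for each $\varrho$, a number $B_0=B_0(u,\varrho)\ge1$ with the following property. Put*
$$\Gamma(x)=B_0e^{C_1|x^0|^2}+\sum_{m_i>1}|x_i|^{2/(m_i-1)}.$$
*Then, for $x\in\Sigma_\varrho$ and $0<t\le1$,*
$$u(x,t)\le Ct^{-\alpha}\Gamma(x),\qquad\int_{x+[-1,1]^N}u(t)\le C\,\Gamma(x)^C .$$

*Proof.* We prove the first bound in $\Sigma_{\varrho+1}$ for $t\le K+1$, assuming $u(x,t)>0$. Put $t_1=(K+1)^2$, $s=t_1-t$ and $\lambda=u(x,t)(t/2s)^\alpha$. By Theorem 3.3, $u(\cdot,t_1)\ge c\lambda$ on $x+cR(\lambda,s)$.

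If $|x_i|>c\,r_i(\lambda,s)$ for some slow $i$, then $\lambda\le C|x_i|^{2/(m_i-1)}$. Otherwise $u((x^-,x^0,0),t_1)\ge c\lambda$. In that case (3.6), with $\sigma=1$ and some $n\le C(1+|x^0|^2)$, gives
$$u\big((x^-,0,0),\,t_1+1\big)\ge c^{n+1}\lambda .$$
The left side is bounded on the slab by continuity. This proves the first bound.

For the second, let $\lambda$ be a large universal multiple of the maximum of $\Gamma$ on the cube. Then $1\le\lambda\le C\Gamma(x)^2$. For $y$ in the cube, the mass of $u(t)$ in $y+R(\lambda,1)$ is less than $c_0\mathcal M(\lambda,1)$. Otherwise Lemma 3.2 would contradict the first bound at $(y,t+K)$. At most $C\lambda^C$ such boxes cover the cube. ∎

It follows that the local masses of $u$ are bounded and that each $u^{m_i}$ is locally integrable up to $t=0$. Hence $u$ has a trace $\mu$.

For $B\ge B_0$, introduce the weights
$$G=e^{pC_1|x^0|^2}+\sum_{m_i>1}\Big(\frac{|x_i|^{2/(m_i-1)}}B\Big)^p,\qquad\Psi=G^{-\kappa(1+t/t_2)},\qquad0\le t\le t_2 .$$
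We have $\Gamma\le CBG^{1/p}$. Direct differentiation gives, for $j=1,2$,
$$|\partial_i^jG|\le CG\,(BG^{1/p})^{-j(m_i-1)/2}\quad(m_i>1),\qquad|\partial_i^jG|\le CG\,(1+\log G)^{j/2}\quad(m_i=1).$$

First fix a large universal $\kappa$. By Lemma 5.1, $\Psi$ can then be used as a test function in the slab on intervals $[s,t]$ with $s>0$, by removing a cutoff in $(x^0,x^+)$. Moreover, the tails of $\int_{\Sigma_\varrho}u(s)G^{-\kappa}$ are small uniformly in $s$.

Next fix a small universal $t_2\le1$, so that $\Psi_t=-(\kappa/t_2)\Psi\log G$ absorbs the logarithms coming from the linear directions. We obtain
$$\Psi_t+\sum_{m_i\ge1}m_iu^{m_i-1}|\partial_i^2\Psi|\le Ct^{-\alpha(p-1)}\Psi\qquad\text{in }\Sigma_\varrho\times(0,t_2]. \tag{5.1}$$
The constant $C$ is universal, and $t^{-\alpha(p-1)}$ is integrable by (H).

### 5.2. End of the proof of Theorem 1.2

It remains to show that $u$ has finite mass when $\mu$ is finite. In the interior of $\Sigma_\varrho$, put
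$$b=\sum_{m_i<1}b_i,\qquad b_i=\Big(\frac{A(1+t)\varrho^2}{(\varrho^2-x_i^2)^2}\Big)^{1/(1-m_i)},$$
with $b=0$ if there is no fast direction. For a fast direction, concavity and $b\ge b_i$ give
$$\partial_i^2b^{m_i}\le m_ib_i^{m_i-1}|\partial_i^2b_i|\le\frac{Cb_i}{A(1+t)}\le\partial_tb_i$$
if $A$ is large. So $b$ is a supersolution. It blows up on $\partial\Sigma_\varrho$, and it tends to zero locally uniformly as $\varrho\to\infty$.

Extend $z=(u-b)_+$ by zero outside the slab. It satisfies (2.2) across the boundary, because it vanishes near each boundary point. Test with $\Psi$, which does not depend on $x^-$. For $m_i\ge1$ we have $(u^{m_i}-b^{m_i})_+\le m_iu^{m_i-1}z$. Hence (5.1) and Gronwall's lemma give
$$\int z(t)\,G^{-2\kappa}\le C\int G^{-\kappa}\,d\mu,\qquad0<t\le t_2 .$$

Let $B\to\infty$ and then $\varrho\to\infty$. With $c_1=\kappa pC_1$, Fatou's lemma gives
$$\int u(t)\,e^{-2c_1|x^0|^2}\le C\int e^{-c_1|x^0|^2}d\mu .$$
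The constants are universal, so this also holds for all translates in $x^0$. Integrating over the translations gives $\int u(t)\le C\mu(\mathbb R^N)$ on $(0,t_2]$.

Thus $u$ has finite, and hence conserved, mass during a universal fraction of its life span. Restarting repeatedly, we cover the whole of $(0,T)$. Proposition 4.3 now gives $u=S\mu$. ∎

### 5.3. Proof of Theorem 1.3

Existence of the trace was shown in Subsection 5.1. Let $\zeta\in C_c(\mathbb R^N)$ with $0\le\zeta\le1$. For small $s$, choose $v_{0,s}\in C_c^\infty$ with $0\le v_{0,s}\le u(s)$ and $\|v_{0,s}-\zeta u(s)\|_1\le s$. By (3.4), $Sv_{0,s}(t)\le u(t+s)$. Since $v_{0,s}\to\zeta\mu$ narrowly, we get $S(\zeta\mu)\le u$. So
$$z=u-S(\zeta\mu)\ge0,$$
and $z$ has trace $(1-\zeta)\mu$.

Assume now that fast and slow directions do not both occur. We use the Herrero–Pierre estimate [HP], whose anisotropic form appears in [V, FVV3]. Put
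$$\Phi_L=\prod_{m_i<1}\phi\big(L^{-(1-m_i)/2}x_i\big)^q,\qquad Y(t)=\int z\,\Psi\,\Phi_L,$$
where $q\ge2/(1-m_i)$ for every fast $i$. Take $\varrho$ so large that $\Sigma_\varrho$ contains the support of $\Phi_L$.

If there are fast directions, then $\Psi$ depends only on $(x^0,t)$, and $\int_{\operatorname{supp}\Phi_L}\Psi\le CL^{1-\beta}$. For each fast $i$ we have $u^{m_i}-(S(\zeta\mu))^{m_i}\le z^{m_i}$. By Hölder's inequality,
$$\int z^{m_i}\Psi\,|\partial_i^2\Phi_L|\le CL^{-(1-m_i)}\int(z\Phi_L)^{m_i}\Psi\le CL^{-\beta(1-m_i)}Y^{m_i}. \tag{5.2}$$
Together with (5.1), this yields
$$Y'\le Ct^{-\alpha(p-1)}Y+\varepsilon_L(1+Y),$$
where $\varepsilon_L\to0$ as $L\to\infty$. If there is no fast direction, then $\Phi_L=1$ and $\varepsilon_L=0$.

As $\zeta\uparrow1$, we have $Y(0+)=\int(1-\zeta)G^{-\kappa}\Phi_L\,d\mu\to0$. Applying Gronwall's lemma and then letting $L\to\infty$, we find
$$u=\lim_{\zeta\uparrow1}S(\zeta\mu)\qquad\text{a.e. in }\mathbb R^N\times(0,t_2].$$
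The right side depends only on $\mu$. Restarting as before proves uniqueness on $(0,T)$.

Finally, let all $m_i<1$, and let $\mu$ be any nonnegative Radon measure. Apply (5.2) with $\Psi=1$ and $z=S(\zeta\mu)$. It bounds the local masses on bounded time intervals, uniformly in $\zeta$. Lemma 3.1 then gives locally uniform bounds for $t>0$. By Corollary 3.5, the increasing limit as $\zeta\uparrow1$ is a solution in $Q_\infty$. Since $z^{m_i}\le1+z$, the mass bounds let us pass to the limit in (1.2). Hence the trace is $\mu$. ∎

## 6. The fundamental solution

### 6.1. Existence, uniqueness and properties

By Theorem 1.2, $U_M=S(M\delta)$ is the only solution with trace $M\delta$. The mass-preserving scaling leaves this trace unchanged, so it leaves $U_M$ unchanged. This is (1.3), with $F=U_M(\cdot,1)$.

Approximate $M\delta$ by smooth data supported in $[-h,h]^N$, and let $h\to0$ in (3.5). We get $F(x)\ge F(x')$ whenever $x,x'$ differ only in the $i$-th coordinate and $|x_i|<|x_i'|$. By continuity, $F$ is SSNI. Regularity follows from Lemma 2.1 and Corollary 3.5. This proves Theorem 1.1(a). ∎

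### 6.2. Nonexistence when (H) fails

We use a removability argument in the spirit of [BF]. Suppose that $p\ge\overline m+2/N$ and that $u\in L^p_{loc}(\mathbb R^N\times[0,T))$ satisfies (1.2). Fix $0<\tau<T/2$. For $\lambda\ge1$, take
$$\varphi=\phi\big(\lambda^{p-1}t/\tau\big)\prod_i\phi\big(\lambda^{(p-m_i)/2}x_i\big).$$
Its support $Z_\lambda$ in $\{t\ge0\}$ stays in a fixed compact subset of $\mathbb R^N\times[0,T)$. Allowing constants to depend on $\tau$, we have
$$|Z_\lambda|\le C\lambda^{-(p-1)-N(p-\overline m)/2}\le C\lambda^{-p}.$$
Put $m_0=1$ to account for the time derivative. Then (1.2) and Hölder's inequality give
$$\mu(\{0\})\le C\sum_{i=0}^N\lambda^{p-m_i}\,|Z_\lambda|^{1-m_i/p}\,\|u\|_{L^p(Z_\lambda)}^{m_i}\le C\sum_{i=0}^N\|u\|_{L^p(Z_\lambda)}^{m_i}.$$
The right side tends to zero, since $|Z_\lambda|\to0$. By translation, $\mu$ has no atoms. This proves Theorem 1.1(b). ∎

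## 7. Asymptotic behaviour

*Proof of Theorem 1.4.* With Theorem 1.2 available, the rescaling method of Kamin and Vázquez [KV] applies directly. Let $u=S\mu$ and
$$u_k(x,t)=k^\alpha u(k^{a_1}x_1,\dots,k^{a_N}x_N,kt).$$
The trace of $u_k$ is the image of $\mu$ under $x\mapsto(k^{-a_i}x_i)_i$. Since every $a_i$ is positive, these traces converge narrowly to $M\delta$ as $k\to\infty$. Hence $u_k(1)\to U_M(1)$ in $L^1\cap L^\infty$. Undoing the scaling, with $t=k$, gives the result. ∎

## 8. Comments, extensions and open problems

• Uniqueness is left open in one case: an *infinite* trace when fast and slow directions both occur. In that case the constant in (5.2) depends on $B$, and hence on the width of the slab.

• Continuity for $t>0$ is part of our notion of solution, as in [JS]. We do not know whether every nonnegative distributional solution is continuous under (H).

• Blow-up at the initial time has been used to prove uniqueness for other equations with measure data, notably for two-dimensional vorticity [GG]. The argument here needs no decomposition of the measure into atomic and diffuse parts.

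• Section 4 argues by compactness and gives no rate in Theorem 1.4. Rates for localized data, and the large-time behaviour when $\max m_i\ge\overline m+2/N$, are not addressed here.
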